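\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\sinc}{\mathrm{sinc}}
\newcommand{\Dcon}{\stackrel{\mathcal{D}}{\rightarrow}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\Qc}{Q^{\circ}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{{\bf A short proof of asymptotic normality for Fourier domain statistics of irregularly sampled Gaussian fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Subba Rao (2018) for quadratic forms in the Fourier transform of a Gaussian field observed at random locations. Averaging over the locations, with the field held fixed, leaves a Gaussian quadratic form with bounded eigenvalues, so only second moments have to be calculated. The proof covers every dimension, non-uniform designs, complex weights and unbounded frequency grids. The original statement needs two corrections, and examples show that neither can be omitted. One is the known edge effect in the centring. The other is a restriction on the number of frequencies, which is shown to be necessary and sufficient for the original variance formula.

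{\it Keywords and phrases:} Gaussian quadratic forms, irregular sampling, mixed increasing domain asymptotics, periodogram, $U$-statistics.
\end{abstract}

\section{Introduction}

Many estimators for stationary spatial data are weighted sums of the periodogram. Suppose that a field $Z$ is observed at independent random locations $s_1,\ldots,s_n$ in $[-\lambda/2,\lambda/2]^d$. Matsuda and Yajima (2009) and Bandyopadhyay and Lahiri (2009) base inference on the transform
\[
J_n(\omega)=\frac{\lambda^{d/2}}{n}\sum_{j=1}^n Z(s_j)e^{is_j'\omega}.
\]
With $\omega_k=2\pi k/\lambda$ and $r\in\mathbb{Z}^d$, Subba Rao (2018), henceforth SR, studies the bias corrected statistic
\begin{equation}\label{eq:Q}
\Qt(g;r)=\frac{1}{\lambda^d}\sum_{k_1,\ldots,k_d=-a}^{a}g(\omega_k)
\bigg\{J_n(\omega_k)\overline{J_n(\omega_{k+r})}-\frac{\lambda^d}{n^2}\sum_{j=1}^nZ(s_j)^2e^{-is_j'\omega_r}\bigg\}.
\end{equation}
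The main result of SR is that $\Qt(g;r)$ is asymptotically normal when $Z$ is Gaussian, $\lambda\to\infty$ and $\lambda^d/n\to0$, even if $a/\lambda\to\infty$. This is Theorem 4.5 there, with a joint version for uniform designs in Theorem 4.8. (We use the numbering of the arXiv version.)

The proof in SR is by cumulants. Since the locations are random, the observations are not jointly Gaussian. Cumulants of every order are therefore expanded over partitions and over the possible coincidences among the locations, and are bounded through integrals of products of sinc functions. Eckle, van Delft and Dette (2024) treat tapered statistics under uniform sampling. They also use cumulants, which they organize with a calculus of $L$-functions.

Our aim is to show that no cumulant beyond the second is needed. The argument has three steps.
\begin{itemize}
\item[(1)] Given the field, $\Qt(g;r)$ is a $U$-statistic in the locations. The variance formula of Hoeffding (1948) lets us replace it by its conditional mean.
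\item[(2)] The conditional mean is a quadratic form in Gaussian variables. Plancherel's theorem bounds its eigenvalues, uniformly in $a$, and normality follows.
\item[(3)] The covariance matrix of these Gaussian variables is an explicit matrix plus a small remainder. This gives the mean and the variance.
\end{itemize}
The individual tools are standard. Step (2) is the classical method for Toeplitz forms; see Grenander and Szeg\H{o} (1958) and the survey of Ginovyan and Taqqu (2021). For regularly sampled time series, Ben Hariz, Bui and Esstafa (2026) use a splitting like that in step (3), with an $L^2$ bound on the remainder. The idea of freezing the spectral density inside the Fourier integral is also in SR. The saving here comes from taking step (1) first, which makes these tools applicable to a random design.

Theorem 4.5 of SR is not true exactly as printed, so what we prove is a corrected statement. There are two changes of substance. First, SR centres at a spectral integral, and for $d\geq2$ the bias of this centring need not be negligible. This is the edge effect of Guyon (1982), and its bearing on SR was pointed out by Eckle et al.\ (2024). We centre at the expectation, and recover the original centring whenever it is valid, in particular for $d=1$. Second, the rescaled variance contains a term of order up to $(a\lambda)^d/n^2$. SR finds such a term for non-Gaussian fields, but omits it for Gaussian fields. We show that it is present, and that without a restriction on $a$ the statistic can even be inconsistent. We have not seen this failure recorded. No other hypothesis is added, and the condition $\log^2(a)/\lambda^{1/2}\to0$ of SR is dropped. Whenever the variance formula and the limit theorem of SR are both true, they follow from our results.

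Section \ref{sec:assum} contains the assumptions and the two lemmas on which the proof rests. The mean, the covariance and the limit theorem are stated in Section \ref{sec:main}, and are applied to a studentized statistic in Section \ref{sec:student}. Appendix \ref{app:A} is the complete proof of the limit theorem. Appendix \ref{app:B} verifies the examples and the application. We use no result from SR, and we do not revisit its results on non-Gaussian fields, fixed domains or other frequency grids.

\section{Assumptions and preliminary results}\label{sec:assum}

\subsection{Assumptions and notation}

Throughout, $\lambda\geq2$, $n\geq2$ and $a\geq1$. We write $\|x\|=\sum_\nu|x_\nu|$ for $x\in\mathbb{R}^d$, and $\omega_y=2\pi y/\lambda$ for any $y\in\mathbb{R}^d$. Let
\[
U=[-1/2,1/2]^d,\qquad R=[-2\pi a/\lambda,2\pi a/\lambda]^d,\qquad
\beta(x)=\prod_{\nu=1}^d(1+|x_\nu|)^{-1-\delta},
\]
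where $\delta>0$ is fixed. Sums over $k,l,m$ run over $\mathbb{Z}^d$ unless stated otherwise, and $\cov(X,Y)=\Ex X\overline Y-\Ex X\,\Ex\overline Y$. The generic constant $C$ and the constants in $O(\cdot)$ do not depend on $a$, $\lambda$, $n$ or $r$.

\begin{assumption}[The field]\label{as:Z}
$Z$ is a real, zero mean, stationary Gaussian field with covariance $c(s)=(2\pi)^{-d}\int f(\omega)e^{is'\omega}d\omega$ and $c(0)>0$. The even function $f\geq0$ and its first partial derivatives are bounded in modulus by $C\beta$.
\end{assumption}

\begin{assumption}[The locations]\label{as:h}
The $s_j$ are independent of each other and of $Z$, with density $\lambda^{-d}h(\cdot/\lambda)$ on $\lambda U$. Here $h(x)=\sum_m\gamma_me^{2\pi im'x}$ and $|\gamma_m|\leq C\beta(m)$.
\end{assumption}

\begin{assumption}[The weight]\label{as:g}
The complex function $g$ and its first partial derivatives are bounded on $R$, uniformly in $a$ and $\lambda$.
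\end{assumption}

These correspond to Assumptions 2.1, 2.2, 2.5 and 2.6(b,c) of SR, which are those of its Theorem 4.5. Assumption \ref{as:g} includes both the bounded and the unbounded grid. As $c$ is continuous, we may take $Z$ to be measurable.

The limits are expressed through
\[
\eta_m=\int_Uh(x)^2e^{-2\pi im'x}dx=\sum_l\gamma_l\gamma_{m-l},\qquad
\Gamma_m=\int_Uh(x)^4e^{-2\pi im'x}dx=\sum_l\eta_l\eta_{m-l},
\]
and, with $g^e(\omega)=\{g(\omega)+g(-\omega)\}/2$,
\[
I=\frac{1}{(2\pi)^d}\int_Rfg,\qquad C_1=\frac{2}{(2\pi)^d}\int_Rf^2|g^e|^2,\qquad C_2=\frac{2}{(2\pi)^d}\int_Rf^2(g^e)^2 .
\]
These agree with the constants in SR, where $\eta_m$ is written $\langle\gamma,\gamma_m\rangle$.

Let $g_R$ equal $g$ on $R$ and zero elsewhere. We symmetrize the weights by setting
\[
b_k=\tfrac12\{g_R(\omega_k)+g_R(-\omega_{k+r})\},\qquad G(s)=\sum_kb_ke^{i\omega_k's},
\]
so that $b_k=b_{-k-r}$. The effect of the number of frequencies is measured by
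\[
\rho_r=\frac{\lambda^d}{n^2}\,\Ex|G(s_1-s_2)|^2 .
\]
Parseval's identity in the variable $s_1$ gives
\begin{equation}\label{eq:rho}
\rho_r\leq\|h\|_\infty\frac{\lambda^d}{n^2}\sum_k|b_k|^2\leq C\frac{(a\lambda)^d}{n^2},
\end{equation}
with equality in the first step for the uniform design. Thus $\lambda^d/n\to0$ implies $\rho_r\to0$ on a bounded grid, where $a=O(\lambda)$. It does so for every $a$ if $|g|^2\leq C\beta$.

\subsection{Properties of the continuous Fourier transform}

The conditional mean of $J_n(\omega_k)$ given the field is
\[
X_k=\lambda^{-d/2}\int_{\lambda U}Z(s)h(s/\lambda)e^{i\omega_k's}ds .
\]
The real and imaginary parts of the $X_k$ are jointly Gaussian, and $\overline{X_k}=X_{-k}$. Define
\[
\Qc(g;r)=\frac1{\lambda^{d}}\sum_kb_kX_k\overline{X_{k+r}}=\frac1{\lambda^{d}}\sum_kg_R(\omega_k)X_k\overline{X_{k+r}} .
\]
Our first lemma removes the locations from the problem.

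\begin{lemma}\label{lem:U}
Under Assumptions \ref{as:Z}--\ref{as:g}, $\Ex[\Qt(g;r)\,|\,Z]=(1-n^{-1})\Qc(g;r)$ and
\[
\lambda^d\,\Ex\big|\Qt(g;r)-(1-n^{-1})\Qc(g;r)\big|^2=\theta\rho_r+O(\lambda^d/n),
\]
where $\theta=\theta(a,\lambda,n,r)$ lies between $c(0)^2$ and $6c(0)^2$.
\end{lemma}
{\bf PROOF} See Section \ref{sec:pfU}. \hfill$\Box$

\vspace{2mm}
The second contains all that we need to know about the $X_k$.

\begin{lemma}\label{lem:M}
Suppose Assumptions \ref{as:Z} and \ref{as:h} hold. Let $M_{k,l}=\Ex X_k\overline{X_l}$, and write
\begin{equation}\label{eq:split}
M_{k,k+m}=f(\omega_k)\eta_m+\varepsilon_{k,m}.
\end{equation}
\begin{itemize}
\item[(i)] Every finite principal submatrix of $M$ has operator norm at most $\|f\|_\infty\|h\|_\infty^2$.
\item[(ii)] Both $\sup_m\lambda^{-d}\sum_k|\varepsilon_{k,m}|$ and $\lambda^{-d}\sum_{k,m}|\varepsilon_{k,m}|^2$ are $O(\log\lambda/\lambda)$.
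\end{itemize}
\end{lemma}
{\bf PROOF} See Section \ref{sec:pfM}. \hfill$\Box$

\vspace{2mm}
The sums in (ii) extend over all frequencies. For this reason, bounded and unbounded grids need no separate treatment.

\section{Sampling properties of $\Qt(g;r)$}\label{sec:main}

\subsection{The expectation and covariance}

\begin{theorem}\label{thm:mean}
Under Assumptions \ref{as:Z}--\ref{as:g},
\[
\Ex\Qt(g;r)=\eta_rI+O\Big(\frac{\log\lambda}{\lambda}+\frac1n\Big).
\]
\end{theorem}
{\bf PROOF} See Section \ref{sec:pfmom}. \hfill$\Box$

\begin{theorem}\label{thm:var}
Suppose Assumptions \ref{as:Z}--\ref{as:g} hold, and let $\ell=(\log\lambda+\|r_1\|+\|r_2\|)/\lambda+\lambda^d/n$. Then
\begin{align*}
\lambda^d\cov\big[\Qt(g;r_1),\Qt(g;r_2)\big]&=\Gamma_{r_1-r_2}C_1+O(\ell+\rho_{r_1}+\rho_{r_2}),\\
\lambda^d\cov\big[\Qt(g;r_1),\overline{\Qt(g;r_2)}\big]&=\Gamma_{r_1+r_2}C_2+O(\ell+\rho_{r_1}+\rho_{r_2}).
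\end{align*}
For $r_1=r_2=r$, with $\theta$ as in Lemma \ref{lem:U},
\begin{equation}\label{eq:exactvar}
\lambda^d\var\big[\Qt(g;r)\big]=\Gamma_0C_1+\theta\rho_r+O(\ell).
\end{equation}
\end{theorem}
{\bf PROOF} See Section \ref{sec:pfmom}. \hfill$\Box$

\vspace{2mm}
Fix $r$, and let $\lambda\to\infty$ with $\lambda^d/n\to0$. By (\ref{eq:exactvar}), the variance formula $\lambda^d\var[\Qt(g;r)]=\Gamma_0C_1+o(1)$ of SR holds if and only if $\rho_r\to0$. The term $\theta\rho_r$ comes from the products in which the same pair of locations occurs twice.

\subsection{Asymptotic normality}

We can now state the main result. Put
\[
V(r)=\lambda^{d/2}\big\{\Qt(g;r)-\Ex\Qt(g;r)\big\},\qquad
\Delta=\frac12\begin{pmatrix}\Gamma_0C_1+\Re(\Gamma_{2r}C_2)&\Im(\Gamma_{2r}C_2)\\ \Im(\Gamma_{2r}C_2)&\Gamma_0C_1-\Re(\Gamma_{2r}C_2)\end{pmatrix}.
\]

\begin{theorem}\label{thm:clt}
Suppose Assumptions \ref{as:Z}--\ref{as:g} hold. Fix $r_1,\ldots,r_q\in\mathbb{Z}^d$, and let $\lambda\to\infty$, $\lambda^d/n\to0$ and $\rho_{r_j}\to0$ for each $j$.
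\begin{itemize}
\item[(i)] If $a/\lambda$ has a limit in $[0,\infty]$, then $(V(r_1),\ldots,V(r_q))\Dcon(N_1,\ldots,N_q)$. The real and imaginary parts of the $N_j$ are jointly Gaussian with mean zero, and
\[
\Ex N_j\overline{N_l}=\Gamma_{r_j-r_l}\lim C_1,\qquad \Ex N_jN_l=\Gamma_{r_j+r_l}\lim C_2 .
\]
\item[(ii)] Let $r=r_1$. If the smaller eigenvalue of $\Delta$ stays bounded away from zero, then
\[
\Delta^{-1/2}\big(\Re V(r),\Im V(r)\big)'\Dcon\mathcal{N}(0,I_2).
\]
\item[(iii)] In (i) and (ii), the centring $\Ex\Qt(g;r)$ can be replaced by $\eta_rI$ if and only if $\lambda^{d/2}\{\Ex\Qt(g;r)-\eta_rI\}\to0$. This always holds when $d=1$.
\end{itemize}
\end{theorem}
{\bf PROOF} See Section \ref{sec:pfclt}. \hfill$\Box$

\vspace{2mm}
Parts (ii) and (iii) are the corrected Theorem 4.5 of SR. We have also amended two signs, since SR prints $\eta_{-r}$ in the centring and the opposite sign off the diagonal of $\Delta$. Part (i) with $h=1$ gives the joint normality in Theorem 4.8 of SR.

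The smaller eigenvalue of $\Delta$ is $(\Gamma_0C_1-|\Gamma_{2r}C_2|)/2$. It is nondecreasing in $a/\lambda$, because $|\Gamma_{2r}|\leq\Gamma_0$. So if $a/\lambda$ is constant or tends to infinity, the condition in (ii) only asks that $\Delta^{-1/2}$ eventually exist.

\subsection{The roles of $a$ and $d$}

Both of the following examples satisfy all the hypotheses printed in SR. They are verified in Appendix \ref{app:B}.

\begin{example}[Too many frequencies]\label{ex:a}
Let $d=1$, $h=1$ and $g=1$, let $r$ be fixed, and let $Z$ satisfy Assumption \ref{as:Z}. Take integer $\lambda\to\infty$, $n=\lambda^2$ and $a=n^2$. Then $\Qt(g;r)$ does not converge in probability to any constant. Hence the condition $\rho_r\to0$ cannot be deleted from Theorem \ref{thm:clt}.
\end{example}

\begin{example}[The edge effect]\label{ex:d}
Let $d\geq2$, $h=1$, $r=0$ and $c(s)=e^{-\|s\|}$. Let $g(\omega)=i+\cos(u'\omega)$ with $u=(1,0,\ldots,0)'$. Take integer $\lambda\to\infty$, $a=\lambda^3$ and $n=\lambda^{3d}$. Then $\rho_0\to0$ and $\Delta$ is invertible, but
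\[
\Re\{\Ex\Qt(g;0)-I\}=-e^{-1}\lambda^{-1}+O(\lambda^{-2}).
\]
Hence the condition in Theorem \ref{thm:clt}(iii) fails.
\end{example}

We do not determine the limiting distribution when $\rho_r\not\to0$. For the reduction of the edge effect by tapering, see Dahlhaus and K\"unsch (1987) and Eckle et al.\ (2024).

\section{A studentized statistic}\label{sec:student}

Under uniform sampling, SR proposes to estimate the variance of $\Qt(g;0)$ from the statistics with $r\neq0$. The resulting pivot is a consequence of Theorem \ref{thm:clt}. Let $\mathcal{S}\subset\mathbb{Z}^d$ be a fixed, finite, nonempty set of vectors with no zero coordinate, such that $\mathcal{S}\cap(-\mathcal{S})=\emptyset$.

\begin{corollary}\label{cor:t}
Suppose the conditions of Theorem \ref{thm:clt}(i) hold for the vectors in $\mathcal{S}\cup\{0\}$, with $h=1$, $g$ real and $\lim C_1>0$. If $d\geq2$, suppose also that $f$ is $d$ times continuously differentiable and $|\partial_1\cdots\partial_df|\leq C\beta$ (compare Assumption 2.6(d) of SR). Then
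\[
\frac{\Qt(g;0)-\Ex\Qt(g;0)}{\sqrt{|\mathcal{S}|^{-1}\sum_{r\in\mathcal{S}}|\Qt(g;r)|^2}}\Dcon t_{2|\mathcal{S}|}.
\]
When $d=1$, $\Ex\Qt(g;0)$ may be replaced by $I$.
\end{corollary}
{\bf PROOF} See Section \ref{sec:pft}. \hfill$\Box$

\appendix

\section{Proofs of the main results}\label{app:A}

\subsection{Proof of Lemma \ref{lem:U}}\label{sec:pfU}

The correction in (\ref{eq:Q}) removes the diagonal of the double sum over locations. Therefore
\[
\Qt(g;r)=\frac1{n^2}\sum_{j\neq l}K(s_j,s_l),\qquad
K(s,t)=Z(s)Z(t)\sum_kb_ke^{i\omega_k's-i\omega_{k+r}'t}.
\]
Here we used that exchanging $s$ and $t$ has the same effect on the exponential as replacing $k$ by $-k-r$. This allows $b_k$ in place of $g_R(\omega_k)$, and shows that $K$ is symmetric. Averaging over one location gives
\[
K_1(s):=\Ex[K(s,s_2)\,|\,Z]=Z(s)W(s),\qquad W(s)=\lambda^{-d/2}\sum_kb_k\overline{X_{k+r}}\,e^{i\omega_k's}.
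\]
Averaging over the other gives $\Qc(g;r)$, which proves the first claim.

For fixed $s$, the variables $Z(s)$ and $W(s)$ are jointly Gaussian, so $\Ex|K_1(s)|^2\leq3c(0)\Ex|W(s)|^2$. Parseval's identity on $\lambda U$, used twice, gives
\[
\int_{\lambda U}|W(s)|^2ds=\sum_k|b_kX_{k+r}|^2\leq\|g_R\|_\infty^2\int_{\lambda U}Z(s)^2h(s/\lambda)^2ds .
\]
The right side has expectation $O(\lambda^d)$, and the density of $s_1$ is at most $\|h\|_\infty\lambda^{-d}$. Together with Jensen's inequality, this yields
\begin{equation}\label{eq:K1}
\Ex|\Qc(g;r)|^2\leq\Ex|K_1(s_1)|^2\leq C .
\end{equation}
Given $Z$, terms $K(s_j,s_l)$ with disjoint pairs of indices are independent. Counting the other pairs gives Hoeffding's formula
\[
n^4\var[\Qt(g;r)\,|\,Z]=2n(n-1)\var[K(s_1,s_2)\,|\,Z]+4n(n-1)(n-2)\var[K_1(s_1)\,|\,Z].
\]
Taking expectations and using (\ref{eq:K1}), we obtain
\[
\lambda^d\,\Ex\,\var[\Qt(g;r)\,|\,Z]=2(1-n^{-1})\frac{\lambda^d}{n^2}\Ex|K(s_1,s_2)|^2+O(\lambda^d/n).
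\]
Finally, $|K(s,t)|=|Z(s)Z(t)G(s-t)|$, and $\Ex Z(s)^2Z(t)^2=c(0)^2+2c(s-t)^2$ lies between $c(0)^2$ and $3c(0)^2$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:M}}\label{sec:pfM}

Let $\phi(y)=\int_Uh(x)e^{2\pi iy'x}dx$. Inserting the spectral representation of $c$ gives
\begin{equation}\label{eq:M}
M_{k,l}=\int_{\mathbb{R}^d}f(\omega_z)\phi(z+k)\overline{\phi(z+l)}\,dz .
\end{equation}
By Plancherel's theorem, $\int\phi(y)\overline{\phi(y+m)}dy=\eta_m$, and for finitely supported $v$,
\begin{equation}\label{eq:bessel}
\int\Big|\sum_mv_m\phi(y+m)\Big|^2dy=\int_Uh(x)^2\Big|\sum_mv_me^{2\pi im'x}\Big|^2dx\leq\|h\|_\infty^2\sum_m|v_m|^2 .
\end{equation}
Part (i) follows at once from (\ref{eq:M}) and (\ref{eq:bessel}).

For (ii), put $y=z+k$ in (\ref{eq:M}). As $f$ is even,
\begin{equation}\label{eq:eps}
\varepsilon_{k,m}=\int D_k(y)\phi(y)\overline{\phi(y+m)}\,dy,\qquad D_k(y)=f(\omega_{k-y})-f(\omega_k).
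\end{equation}
The dual form of (\ref{eq:bessel}) is Bessel's inequality for the translates of $\phi$. It gives
\begin{equation}\label{eq:eps2}
\sum_m|\varepsilon_{k,m}|^2\leq\|h\|_\infty^2\int|D_k(y)\phi(y)|^2dy\leq C\int|D_k(y)|\,|\phi(y)|^2dy .
\end{equation}
Comparison with an integral in each coordinate shows that
\begin{equation}\label{eq:beta}
\sup_{x\in\mathbb{R}^d}\lambda^{-d}\sum_k\beta(\omega_k+x)\leq C .
\end{equation}
Applying this to the bounds on $f$ and on its derivatives, we get $\lambda^{-d}\sum_k|D_k(y)|\leq C\min(1,\|y\|/\lambda)$. By (\ref{eq:eps}) and (\ref{eq:eps2}), it now suffices to prove that
\begin{equation}\label{eq:tail}
\sup_m\int\min(1,\|y\|/\lambda)\,|\phi(y)\phi(y+m)|\,dy=O(\log\lambda/\lambda).
\end{equation}

We use the fact that nonnegative, nonincreasing functions $p_1,p_2$ satisfy
\begin{equation}\label{eq:mono}
p_1(x)p_2(y)\leq p_1(x)p_2(x)+p_1(y)p_2(y).
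\end{equation}
For scalars $y$ and $j$ we have $1+|y|\leq(1+|j|)+(1+|y+j|)$. Hence
\[
\sum_{j\in\mathbb{Z}}\frac{1+|y|}{(1+|j|)^{1+\delta}(1+|y+j|)}
\leq\sum_{j\in\mathbb{Z}}\bigg\{\frac{1}{(1+|j|)^{\delta}(1+|y+j|)}+\frac1{(1+|j|)^{1+\delta}}\bigg\}\leq C,
\]
by (\ref{eq:mono}). Now $\phi(y)=\sum_m\gamma_m\prod_\nu\sinc(\pi y_\nu+\pi m_\nu)$, where $\sinc(x)=\sin(x)/x$ and $|\sinc(\pi x)|\leq2/(1+|x|)$. It follows that $|\phi(y)|\leq C\prod_\nu(1+|y_\nu|)^{-1}$.

Insert this bound in (\ref{eq:tail}), and bound the minimum by $\sum_\nu\min(1,|y_\nu|/\lambda)$. Each resulting integral is a product of one-dimensional integrals. By Cauchy--Schwarz, $d-1$ of the factors are at most $2$. For the remaining factor, use $\min(1,|y|/\lambda)/(1+|y|)\leq2/(\lambda+|y|)$ and then (\ref{eq:mono}). It is at most
\[
\int_{\mathbb{R}}\frac{2\,dy}{(\lambda+|y|)(1+|y+m_\nu|)}\leq\int_{\mathbb{R}}\frac{4\,dy}{(\lambda+|y|)(1+|y|)}=\frac{8\log\lambda}{\lambda-1}.
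\]
This proves (\ref{eq:tail}). \hfill$\Box$

\subsection{Proof of Theorems \ref{thm:mean} and \ref{thm:var}}\label{sec:pfmom}

We begin with a Riemann sum estimate. Let each of $u_1,u_2,u_3$ be $1$, $f$, $g_R(\pm\,\cdot)$ or $\overline{g_R(\pm\,\cdot)}$, and let $p_1,p_2,p_3\in\mathbb{Z}^d$. Put $t=2\pi(d+\sum_j\|p_j\|)/\lambda$. Then
\begin{equation}\label{eq:riem}
\frac1{\lambda^d}\sum_kf(\omega_k)\prod_{j=1}^3u_j(\omega_{k+p_j})=\frac1{(2\pi)^d}\int fu_1u_2u_3+O(t).
\end{equation}
To see this, let $\omega$ lie in the cube of side $2\pi/\lambda$ centred at $\omega_k$. The $k$th summand and the integrand at $\omega$ differ by at most $C\beta(\omega)$. Unless $\omega$ is within distance $t$ of the boundary of $R$, the Lipschitz bounds improve this to $Ct\beta(\omega)$. The exceptional set is covered by $2d$ coordinate slabs of width $2t$. The integral of $\beta$ over such a slab is $O(t)$, wherever the slab lies.

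\vspace{2mm}
{\bf PROOF of Theorem \ref{thm:mean}} By Lemma \ref{lem:U},
\begin{equation}\label{eq:mean}
\Ex\Qt(g;r)=(1-n^{-1})\lambda^{-d}\sum_kg_R(\omega_k)M_{k,k+r}.
\end{equation}
Substitute (\ref{eq:split}), and apply Lemma \ref{lem:M}(ii) and (\ref{eq:riem}). \hfill$\Box$

\vspace{2mm}
{\bf PROOF of Theorem \ref{thm:var}} Let $\check g(\omega)=\overline{g(-\omega)}$. Then $\overline{\Qt(g;r)}=\Qt(\check g;-r)$, and similarly for $\Qc$. So both covariances can be treated together, by taking $g_1=g$ and $g_2\in\{g,\check g\}$. Let $b^{(j)}$ be the symmetrized weights for $(g_j,r_j)$. The Gaussian fourth moment formula gives
\[
\cov\big[X_k\overline{X_{k+r_1}},X_l\overline{X_{l+r_2}}\big]=M_{k,l}\overline{M_{k+r_1,l+r_2}}+M_{k,-l-r_2}\overline{M_{k+r_1,-l}} .
\]
The substitution $l\mapsto-l-r_2$ exchanges the two terms and leaves $b^{(2)}_l$ unchanged. Thus
\begin{equation}\label{eq:cov}
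\lambda^d\cov\big[\Qc(g_1;r_1),\Qc(g_2;r_2)\big]=\frac2{\lambda^d}\sum_{k,m}b^{(1)}_k\overline{b^{(2)}_{k+m}}\,M_{k,k+m}\overline{M_{k+r_1,k+m+r_2}} .
\end{equation}

In each coordinate, one of $|l_\nu|$ and $|m_\nu-l_\nu|$ is at least $|m_\nu|/2$. Hence $|\eta_m|\leq C\sum_l\beta(l)\beta(m-l)\leq C\beta(m)$, and so
\begin{equation}\label{eq:eta}
\sum_m|\eta_m|<\infty,\qquad\sum_m(1+\|m\|)|\eta_m|^2<\infty .
\end{equation}
Substitute (\ref{eq:split}) for both factors $M$ in (\ref{eq:cov}). The terms with one $\varepsilon$ contribute $O(\log\lambda/\lambda)$, by (\ref{eq:eta}) and the first bound in Lemma \ref{lem:M}(ii). So do the terms with two, by Cauchy--Schwarz and the second bound. With $p=r_2-r_1$, what remains is
\begin{equation}\label{eq:lead}
2\sum_m\eta_m\overline{\eta_{m+p}}\;\bigg\{\frac1{\lambda^d}\sum_kb^{(1)}_k\overline{b^{(2)}_{k+m}}f(\omega_k)f(\omega_{k+r_1})\bigg\}.
\end{equation}
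By (\ref{eq:riem}), the term in braces equals $(2\pi)^{-d}\int_Rf^2g_1^e\overline{g_2^e}$, up to an error $O((1+\|m\|+\|r_1\|+\|r_2\|)/\lambda)$. These errors can be summed using (\ref{eq:eta}), since $2|\eta_m\eta_{m+p}|\leq|\eta_m|^2+|\eta_{m+p}|^2$ and $\|m\|\leq\|m+p\|+\|p\|$. Also $\sum_m\eta_m\overline{\eta_{m+p}}=\Gamma_{-p}$. We conclude that
\begin{equation}\label{eq:covQc}
\lambda^d\cov\big[\Qc(g_1;r_1),\Qc(g_2;r_2)\big]=\frac{2\Gamma_{r_1-r_2}}{(2\pi)^d}\int_Rf^2g_1^e\overline{g_2^e}+O\Big(\frac{\log\lambda+\|r_1\|+\|r_2\|}{\lambda}\Big).
\end{equation}
For $g_2=g$ the leading term is $\Gamma_{r_1-r_2}C_1$. For $g_2=\check g$, with $-r_2$ in place of $r_2$, it is $\Gamma_{r_1+r_2}C_2$.

The remainder $\Qt-(1-n^{-1})\Qc$ has conditional mean zero, so it is uncorrelated with every square integrable function of $Z$. All three assertions now follow from (\ref{eq:covQc}), Lemma \ref{lem:U} and Cauchy--Schwarz. \hfill$\Box$

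\subsection{Proof of Theorem \ref{thm:clt}}\label{sec:pfclt}

We first prove (i). The constants $C_1$ and $C_2$ converge, by dominated convergence. By Lemma \ref{lem:U} and the Cram\'er--Wold device, it is enough to consider
\[
Y=\lambda^{d/2}\,\Re\sum_{j=1}^qt_j\big\{\Qc(g;r_j)-\Ex\Qc(g;r_j)\big\}
\]
for fixed complex $t_1,\ldots,t_q$. By (\ref{eq:covQc}), $\sigma^2=\var(Y)$ converges to the variance of $\Re\sum_jt_jN_j$ prescribed in the theorem.

Only finitely many $X_k$ occur in $Y$. Collect them in a vector $X=L\xi$, where $\xi$ is a real standard Gaussian vector and $L$ is a complex matrix. Then $LL^*$ is a principal submatrix of $M$, so $\|L\|_{\rm op}\leq C$ by Lemma \ref{lem:M}(i). Moreover, $\lambda^d\sum_jt_j\Qc(g;r_j)=X^*BX$, where $B$ is a sum of $q$ weighted shifts and $\|B\|_{\rm op}\leq\|g_R\|_\infty\sum_j|t_j|$. Hence $\Re(X^*BX)=\xi'A\xi$ for a real symmetric matrix $A$ with $\|A\|_{\rm op}\leq C$. Diagonalizing $A$, we obtain
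\[
Y=\lambda^{-d/2}\sum_j\mu_j(\zeta_j^2-1),\qquad\max_j|\mu_j|\leq C,\qquad\sigma^2=2\lambda^{-d}\sum_j\mu_j^2,
\]
with independent standard normal $\zeta_j$. For small real $x$,
\[
\log\Ex e^{ix(\zeta_1^2-1)}=-ix-\tfrac12\log(1-2ix)=-x^2+O(|x|^3).
\]
Therefore $\log\Ex e^{iY}=-\sigma^2/2+O(\lambda^{-d/2}\sigma^2)$, which proves (i).

For (ii), every subsequence has a further subsequence along which $a/\lambda$ converges in $[0,\infty]$. Along it, (i) shows that $(\Re V(r),\Im V(r))'$ has a Gaussian limit whose covariance is the invertible matrix $\lim\Delta$. This gives (ii).

For (iii), adding a deterministic sequence to a weakly convergent one preserves the limit law if and only if that sequence tends to zero. When $d=1$, Theorem \ref{thm:mean} gives $\lambda^{1/2}\{\Ex\Qt(g;r)-\eta_rI\}=O(\lambda^{-1/2}\log\lambda+\lambda^{1/2}/n)\to0$. \hfill$\Box$

\begin{remark}
Parts (i) and (ii) hold for every bounded density $h$. Indeed, Lemmas \ref{lem:U} and \ref{lem:M}(i) use nothing more. Since $\phi\in L^2$, (\ref{eq:eps2}) and dominated convergence give $\lambda^{-d}\sum_{k,m}|\varepsilon_{k,m}|^2\to0$. Since $\eta\in\ell^2$, Cauchy--Schwarz then disposes of all the $\varepsilon$ terms in (\ref{eq:cov}), and dominated convergence in $m$ applies to (\ref{eq:lead}). So (\ref{eq:covQc}) holds with error $o(1)$, which is all that was used above.
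\end{remark}

\section{Additional proofs}\label{app:B}

\subsection{Verification of Example \ref{ex:a}}

The idea is that a single close pair of locations moves the statistic by a non-negligible amount. Let $A_{jl}$ be the event $|s_j-s_l|\leq\lambda/(10a)$, and let $H=\sum_{j<l}1_{A_{jl}}$. We have
\begin{equation}\label{eq:close}
\frac1{10a}\leq P(A_{12}\,|\,s_1)\leq\frac2{10a}.
\end{equation}
As $a=n^2$, $\Ex H$ is bounded away from zero and infinity. Also $\Ex H^2\leq\Ex H+n^3(5a)^{-2}+(\Ex H)^2=O(1)$.

Suppose that $\Qt=\Qt(g;r)$ converges in probability to a constant $x$. For $\epsilon>0$, let $F$ be the event $|\Qt-x|>\epsilon$. By exchangeability,
\[
P(F\,|\,A_{12})=\frac{\Ex[H1_F]}{\Ex H}\leq\frac{\{\Ex H^2\,P(F)\}^{1/2}}{\Ex H}\to0 .
\]
Thus $\Qt\to x$ also in probability conditional on $A_{12}$. Write
\[
\Qt=Q'+S_1+S_2+2n^{-2}K(s_1,s_2),\qquad S_j=2n^{-2}\sum_{l\geq3}K(s_j,s_l),
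\]
where $Q'$ does not involve $s_1$ or $s_2$. By (\ref{eq:rho}), $\Ex|K(s_1,s_2)|^2=O(a)$. With (\ref{eq:K1}), this gives $\Ex|S_j|^2=O(a/n^3+1/n^2)\to0$. It also gives $n^{-2}K(s_1,s_2)\to0$ in mean square. Hence $Q'\to x$ in probability.

Now condition on $A_{12}$. The law of $Q'$ is unchanged. By (\ref{eq:close}), the density of each of $s_1$ and $s_2$ is at most doubled, so $S_1$ and $S_2$ still tend to zero. It follows that $n^{-2}K(s_1,s_2)\to0$ in conditional probability.

However, $b_k\geq0$ and $\sum_kb_k=2a+1$. On $A_{12}$, for large $a$, we have $|\omega_k(s_1-s_2)|\leq\pi/3$ whenever $b_k\neq0$. So $\Re G(s_1-s_2)\geq a$ and $n^{-2}|K(s_1,s_2)|\geq|Z(s_1)Z(s_2)|$. This is a contradiction, since $P(|Z(s)Z(t)|\leq\epsilon)\leq2P(|Z(0)|\leq\epsilon^{1/2})$ for all $s$ and $t$. \hfill$\Box$

\subsection{Verification of Example \ref{ex:d}}

The spectral density is $f(x)=\prod_\nu2/(1+x_\nu^2)$, which satisfies Assumption \ref{as:Z}. By (\ref{eq:rho}), $\rho_0=O(\lambda^{-2d})$. The argument of $g^2$ is not constant, so $|C_2|<C_1$ and $\Delta$ is invertible. Directly from the definition of $X_k$,
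\[
M_{k,k}=\int\psi(s)e^{i\omega_k's}ds,\qquad\psi(s)=\prod_\nu(1-|s_\nu|/\lambda)_+\,e^{-|s_\nu|}.
\]
Each factor of $\psi$ is continuous, and its derivative has variation bounded uniformly in $\lambda$. Two integrations by parts therefore give $M_{k,k}\leq Cf(\omega_k)$. So the frequencies outside $R$ contribute $O(\lambda/a)$ to the sum below. By Poisson summation,
\[
\lambda^{-d}\sum_k\cos(u'\omega_k)M_{k,k}=\sum_m\psi(u+\lambda m)=(1-\lambda^{-1})e^{-1}+\lambda^{-1}e^{1-\lambda}.
\]
On the other hand, $\Re I=c(u)+O(\lambda/a)=e^{-1}+O(\lambda^{-2})$. The claim follows from (\ref{eq:mean}). \hfill$\Box$

\subsection{Proof of Corollary \ref{cor:t}}\label{sec:pft}

Since $h=1$, we have $\Gamma_0=1$ and $\Gamma_m=0$ for $m\neq0$. Since $g$ is real, $\Qt(g;0)$ is real. By Theorem \ref{thm:clt}(i), the variables $V(0)$, $\sqrt2\,\Re V(r)$ and $\sqrt2\,\Im V(r)$, for $r\in\mathcal{S}$, converge to independent normal variables with mean zero and variance $\lim C_1$. It remains to show that $\lambda^{d/2}\Ex\Qt(g;r)\to0$ for $r\in\mathcal{S}$. For $d=1$ this is Theorem \ref{thm:mean}, as $\eta_r=0$.

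For $d\geq2$, (\ref{eq:M}) reads
\[
M_{k,k+r}=\int f(\omega_{k-y})\prod_\nu\sinc(\pi y_\nu)\,\sinc(\pi y_\nu+\pi r_\nu)\,dy .
\]
Each factor of the product has integral zero, because $r_\nu\neq0$. We may thus add to $f(\omega_{k-y})$ any bounded function that does not depend on one of the $y_\nu$. In particular, we may replace it by the mixed difference $F_k(y)=\prod_\nu(\tau_\nu-1)f(\omega_k)$, where $\tau_\nu$ shifts the $\nu$th argument by $-2\pi y_\nu/\lambda$. Up to sign, $F_k(y)$ is the integral of $\partial_1\cdots\partial_df$ over a box. Hence (\ref{eq:beta}) gives
\[
\lambda^{-d}\sum_k|F_k(y)|\leq C\min\Big(1,\prod_\nu\frac{|y_\nu|}{\lambda}\Big)\leq C\lambda^{-2d/3}\prod_\nu|y_\nu|^{2/3}.
\]
The last product is integrable against the sinc factors. By (\ref{eq:mean}), $\Ex\Qt(g;r)=O(\lambda^{-2d/3})$ for each fixed $r\in\mathcal{S}$, and this is $o(\lambda^{-d/2})$. \hfill$\Box$

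\section*{References}
\begin{description}
\item Bandyopadhyay, S., \& Lahiri, S. N. (2009). Asymptotic properties of discrete Fourier transforms for spatial data. {\it Sankhy\=a, Series A}, 71, 221--259.
\item Ben Hariz, S., Bui, D.-Q., \& Esstafa, Y. (2026). Quantitative central limit theorem for an integrated periodogram via the fourth moment theorem. arXiv:2604.00642.
\item Dahlhaus, R., \& K\"unsch, H. (1987). Edge effects and efficient parameter estimation for stationary random fields. {\it Biometrika}, 74, 877--882.
\item Eckle, T., van Delft, A., \& Dette, H. (2024). Balancing the edge effect and dimension of spectral spatial statistics under irregular sampling with applications to isotropy testing. arXiv:2401.07522.
\item Ginovyan, M. S., \& Taqqu, M. S. (2021). A survey on limit theorems for Toeplitz type quadratic functionals of stationary processes and applications. arXiv:2102.00343.
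\item Grenander, U., \& Szeg\H{o}, G. (1958). {\it Toeplitz Forms and Their Applications}. University of California Press.
\item Guyon, X. (1982). Parameter estimation for a stationary process on a $d$-dimensional lattice. {\it Biometrika}, 69, 95--105.
\item Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. {\it Annals of Mathematical Statistics}, 19, 293--325.
\item Matsuda, Y., \& Yajima, Y. (2009). Fourier analysis of irregularly spaced data on $\mathbb{R}^d$. {\it Journal of the Royal Statistical Society, Series B}, 71, 191--217.
\item Subba Rao, S. (2018). Statistical inference for spatial statistics defined in the Fourier domain. {\it Annals of Statistics}, 46, 469--499. arXiv:1405.5240.
\end{description}

\end{document}
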